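\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\poly}{\bC\langle Z\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Classification of noncommutative function algebras]{An elementary proof of the completely isometric classification of noncommutative function algebras}
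\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47L80}

\begin{abstract}
We give a short proof of the classification, due to Sampat and Shalit, of algebras of bounded nc functions on subvarieties of nc operator balls. Two such algebras are weak-* continuously and completely isometrically isomorphic exactly when the varieties are nc biholomorphic. For matrix-spanning homogeneous varieties, this happens exactly when a linear isomorphism of the balls carries one variety onto the other. Apart from the power series expansion of a bounded nc function, the proof uses only textbook analysis. It also removes two hypotheses: the first equivalence needs no scalar point, and the second needs no injectivity.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative (nc) functions, which go back to Taylor \cite{Tay}, are functions of tuples of matrices of all sizes that respect direct sums and similarities. The bounded nc functions on a nc variety $\fV$ form an operator algebra $H^\infty(\fV)$, and the isomorphism problem asks how much of $\fV$ this algebra remembers. Salomon, Shalit and Shamovich studied the problem in the row ball \cite{SSS18,SSS20}, following \cite{DRS,ShSo}. Sampat and Shalit then took it up in the unit ball $\bD_Q$ of an arbitrary finite dimensional operator space, first for the norm closure $A(\fV)$ of the polynomials \cite{SS1} and then for $H^\infty(\fV)$ \cite{SS2}. The terminology is recalled in Section \ref{sec:background}.

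The classification in \cite{SS2} has two parts. The first, \cite[Theorem 4.10]{SS2}, says that if $\fV_2$ contains a scalar point, then the weak-* continuous completely isometric isomorphisms $H^\infty(\fV_1)\to H^\infty(\fV_2)$ are precisely the compositions with nc biholomorphisms $\fV_2\to\fV_1$. The case with no scalar point was left open there. Theorem \ref{thm:general} below covers all varieties. The second part, \cite[Theorems 1.1 and 4.13]{SS2}, is the following theorem for injective balls.

\begin{theorem}[Theorem \ref{thm:homog}]
Let $\fV_1\subseteq\bD_{Q_1}$ and $\fV_2\subseteq\bD_{Q_2}$ be matrix-spanning homogeneous varieties. If one of the following exists, then all of them do:
\begin{enumerate}
\item a weak-* continuous completely isometric isomorphism $H^\infty(\fV_1)\to H^\infty(\fV_2)$;
\item a nc biholomorphism $\fV_2\to\fV_1$;
\item a nc biholomorphism $\bD_{Q_2}\to\bD_{Q_1}$ carrying $\fV_2$ onto $\fV_1$;
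\item a linear isomorphism $\bD_{Q_2}\to\bD_{Q_1}$ carrying $\fV_2$ onto $\fV_1$;
\item a completely isometric isomorphism $A(\fV_1)\to A(\fV_2)$.
\end{enumerate}
If the balls are injective, every isomorphism as in (1) is composition with a map as in (3).
\end{theorem}

The original proof rests on two substantial outside results. One is the extension theorem of Ball, Marx and Vinnikov \cite[Corollary 3.4]{BMV}, which comes out of their theory of nc kernels and transfer function realizations. The other is the rigidity theorem for circular domains of Braun, Kaup and Upmeier \cite{BKU}, which comes out of the Lie theory of automorphism groups. It also draws on the structure and representation theory of $A(\fV)$ developed in \cite{SS1}. We use none of these.

In Section \ref{sec:tools} we prove the extension theorem that we need by a distance computation in a matrix algebra. We then prove a maximum principle by averaging over the unitary group. It says that a nc map into a closed ball that touches the boundary satisfies a linear equation $\ell\circ F=1$. An injective homomorphism cannot create such an equation, and this gives the general classification.

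Homogeneous varieties are treated in Section \ref{subsec:homog}. We choose a biholomorphism $F$ that minimizes $\|F(0)\|$, and one differentiation shows that $F(0)=0$. A matrix-spanning homogeneous variety contains $\left[\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right]$ for every $X$ in the ambient ball, so the linear part of $F$ maps one ball onto the other. Injectivity enters only in the last sentence of the theorem, and Example \ref{ex:sym} shows that it cannot be dropped there.

Several of the ideas have a history. Lemma \ref{lem:poly} and Theorem \ref{thm:ext} are known results \cite{AM,BMV}. We prove the latter by duality and compression to a semi-invariant subspace, a method due to Sarason \cite{Sar} and used in the row ball by Davidson and Pitts \cite{DP}. Theorem \ref{thm:max} sharpens the boundary value principle \cite[Theorem 4.9]{SS2}. Composing a biholomorphism with rotations so as to fix the origin is the idea behind \cite{KU} and the ``disc trick'' of \cite{DRS,ShSo}, and passing to the derivative at the origin is familiar from \cite{DRS,SSS20}.

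The closest recent work is by Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}, who classify the same algebras up to bounded and completely bounded isomorphism. They determine the weak-* continuous finite dimensional representations using the extension theorem and an operator space spectral radius, and they obtain origin-fixing maps by a ``two-circle trick''. Lemma \ref{lem:center} serves the same purpose as that trick and also uses two circle actions. We have not compared the two proofs, and we claim no priority for this lemma.

\section{Background on nc functions}\label{sec:background}

\subsection{NC operator balls}

Let $\bM^d=\bigsqcup_n M_n^d$. A \emph{nc set} is a subset $\Omega\subseteq\bM^d$ closed under direct sums, and its \emph{levels} are the sets $\Omega(n)=\Omega\cap M_n^d$. A \emph{nc map} $F\colon\Omega\to\bM^e$ sends $\Omega(n)$ into $M_n^e$ and satisfies
\[
F(X\oplus Y)=F(X)\oplus F(Y),\qquad F(S^{-1}XS)=S^{-1}F(X)S
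\]
whenever $X,Y,S^{-1}XS\in\Omega$. If $e=1$ we call it a \emph{nc function}. For $X,Y\in\Omega$ and a rectangular matrix $T$,
\begin{equation}\label{eq:inter}
XT=TY\implies F(X)T=TF(Y),
\end{equation}
because $\left[\begin{smallmatrix}I&T\\0&I\end{smallmatrix}\right]$ then commutes with $X\oplus Y$, and hence with $F(X)\oplus F(Y)$.

Given linearly independent operators $Q_1,\dots,Q_d\in B(\cH)$, put
\[
Q(X)=\sum_j Q_j\otimes X_j,\qquad \|X\|_Q=\|Q(X)\|,\qquad \bD_Q=\{X\in\bM^d:\|X\|_Q<1\}.
\]
(Operators between two Hilbert spaces are regarded as acting on their direct sum.) The \emph{nc operator ball} $\bD_Q$ is \emph{injective} if there is a completely contractive projection of $B(\cH)$ onto $\spn\{Q_1,\dots,Q_d\}$.

We have $\|AXB\|_Q\le\|A\|\|X\|_Q\|B\|$ for scalar matrices $A,B$, so $\bD_Q$ is closed under compressions. If $\ell=\sum c_jZ_j$ satisfies $|\ell(x)|\le\|x\|_Q$ on $\bC^d$, the identity $v^*\ell(X)u=\ell(v^*Xu)$ gives
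\begin{equation}\label{eq:ell}
\|\ell(X)\|\le\|X\|_Q\qquad(X\in\bM^d).
\end{equation}
We call such an $\ell$ a \emph{contractive linear form} on $\bD_Q$. In particular, the coordinates $Z_j$, and so all free polynomials $p\in\poly$, are bounded on $\bD_Q$.

\subsection{NC function algebras}

For a nc set $\Omega\subseteq\bD_Q$, let $H^\infty(\Omega)$ be the algebra of bounded nc functions on $\Omega$, with the supremum norm on each $M_k(H^\infty(\Omega))$. Let $A(\Omega)$ be the norm closure of the polynomials.

We quote one basic fact of nc function theory \cite[Theorems 7.2 and 7.21]{KVV}: \emph{every $g\in H^\infty(\bD_Q)$ is holomorphic on each level, and $g=\sum_{k\ge0}g_k$ pointwise on $\bD_Q$, where $g_k$ is a homogeneous free polynomial of degree $k$.} The Ces\`aro means $\sigma_N(g)$ of this series are polynomials that converge pointwise to $g$. They satisfy $\|\sigma_N(g)\|\le\|g\|$, since $\sigma_N(g)(X)$ is the average of $g(e^{it}X)$ against the Fej\'er kernel.

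As in \cite[Section 3]{SS2}, the \emph{weak-* topology} on $H^\infty(\Omega)$ is the one induced by $\cX(\Omega)$, the norm closed span of the functionals $f\mapsto f(X)_{ij}$ with $X\in\Omega$. On bounded sets it is the topology of pointwise convergence. Pointwise limits of nc functions are nc, so the closed unit ball is compact by Tychonoff's theorem.

\subsection{NC varieties}

A \emph{variety} $\fV\subseteq\bD_Q$ is the common zero set of a subset of $H^\infty(\bD_Q)$, and is always assumed nonempty. It is then also the zero set of
\[
I(\fV)=\{g\in H^\infty(\bD_Q):g|_\fV=0\}.
\]
A variety is a nc set, it is closed in $\bD_Q$ at each level, and it contains every point of $\bD_Q$ that is similar to one of its points.

A variety is \emph{homogeneous} if $\lambda\fV\subseteq\fV$ for $|\lambda|<1$, and hence for $|\lambda|\le1$. In that case, expanding $g(\lambda X)$ in powers of $\lambda$ shows that
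\begin{equation}\label{eq:homog}
g\in I(\fV)\implies g_k\in I(\fV)\text{ for all }k.
\end{equation}
It is \emph{matrix-spanning} if $I(\fV)$ contains no nonzero homogeneous polynomial of degree one. So for a matrix-spanning homogeneous variety,
\begin{equation}\label{eq:span}
g\in I(\fV)\implies g_0=g_1=0.
\end{equation}

A \emph{nc biholomorphism} is a bijective nc map whose inverse is nc.

\begin{remark}
For maps between varieties, holomorphy is automatic by Theorem \ref{thm:ext}. So is the condition on the inverse, by an argument from \cite{HKM}. Indeed, suppose that $F$ is injective and $F(X)T=TF(Y)$, and let $S=\left[\begin{smallmatrix}I&tT\\0&I\end{smallmatrix}\right]$. For small $t\neq0$, the point $S^{-1}(X\oplus Y)S$ lies in the variety and has the same image as $X\oplus Y$. Hence $XT=TY$.
\end{remark}

\section{Extension and the maximum principle}\label{sec:tools}

Throughout this section $\fV\subseteq\bD_Q$ is a variety and $\bD_P\subseteq\bM^e$ is another nc operator ball.

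\subsection{Norm preserving extensions}

\begin{lemma}\label{lem:poly}
Let $f\in H^\infty(\fV)$ and $X\in\fV$.
\begin{enumerate}
\item There is a polynomial $p$ with $p(X)=f(X)$.
\item Suppose that $Y\in\bD_Q$ and that every polynomial vanishing at $X$ vanishes at $Y$. Then $Y\in\fV$, and $p(Y)=f(Y)$ for every $p$ as in (1).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T$ be an isometry whose range is invariant for $X$. Then $X'=T^*XT$ lies in $\bD_Q$ and $XT=TX'$. By \eqref{eq:inter}, $Tg(X')=g(X)T=0$ for $g\in I(\fV)$. So $X'\in\fV$, and $f(X)T=Tf(X')$. Thus $f(X)$ preserves every invariant subspace of $X$.

If $X$ has size $n$, apply this to the direct sum of $n$ copies of $X$, which is left multiplication by $X$ on $M_n$. The subspace $\{p(X):p\in\poly\}$ is invariant and contains $I$, so it contains $f(X)$.

(2) Let $g\in I(\fV)$. By (1) for the variety $\bD_Q$, some polynomial $q$ agrees with $g$ at $X\oplus Y$. Then $q(X)=0$, so $g(Y)=q(Y)=0$. Hence $Y\in\fV$. Now take a polynomial $r$ that agrees with $f$ at $X\oplus Y$. Since $p-r$ vanishes at $X$, we get $p(Y)=r(Y)=f(Y)$.
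\end{proof}

\begin{lemma}\label{lem:two}
Let $f\in M_k(H^\infty(\fV))$, $X\in\fV$ and $W\in\bD_Q$. Then there is $p\in M_k(\poly)$ with $p(X)=f(X)$ and $\|p(W)\|\le\|f\|$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of polynomials vanishing at $X$. By Lemma \ref{lem:poly}(1), the values $p(W)$ of the matrix polynomials with $p(X)=f(X)$ form a coset of the finite dimensional space $M_k\otimes J(W)$. Choose $p$ so that $\delta=\|p(W)\|$ is minimal. We may assume that $\delta>0$.

By the Hahn--Banach theorem, some functional $\omega$ of norm one on the ambient matrix algebra annihilates $M_k\otimes J(W)$ and has $\omega(p(W))=\delta$. By the singular value decomposition, $\omega(A)=\langle(A\otimes I_m)\xi,\eta\rangle$ for some $m$ and some unit vectors $\xi,\eta$. Replace $W$ by $W\otimes I_m$, and write $\xi=(\xi_1,\dots,\xi_k)$ and $\eta=(\eta_1,\dots,\eta_k)$. Then
\[
\langle p(W)\xi,\eta\rangle=\delta,\qquad \langle q(W)\xi_i,\eta_j\rangle=0\quad(q\in J,\ 1\le i,j\le k).
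\]
The subspaces
\[
\cM=\spn\{q(W)\xi_i:q\in\poly,\ i\le k\},\qquad \cN=\spn\{q(W)\xi_i:q\in J,\ i\le k\}
\]
are invariant for $W$. We have $\xi\in\cM^k$ and $\eta\perp\cN^k$, and $\cN\ne\cM$ because $\delta>0$.

Let $Y$ be the tuple induced by $W$ on $\cM/\cN\cong\cM\ominus\cN$. It is a compression of $W$, so $Y\in\bD_Q$. For $q\in J$ we have $q(W)\cM\subseteq\cN$, that is, $q(Y)=0$. Lemma \ref{lem:poly}(2) gives $Y\in\fV$ and $p(Y)=f(Y)$. Therefore
\[
\delta=\langle p(W)\xi,\eta\rangle\le\|p(W)\xi+\cN^k\|=\|f(Y)(\xi+\cN^k)\|\le\|f\|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ext}
If $\bD_P$ is injective, every nc map $F\colon\fV\to\ol{\bD_P}$ extends to a nc map $\bD_Q\to\ol{\bD_P}$. In particular, taking $P(Z)=Z$, every $f\in H^\infty(\fV)$ extends to an element of $H^\infty(\bD_Q)$ of the same norm.
\end{theorem}

\begin{proof}
Let $\Pi$ be a completely contractive projection of $B(\cH)$ onto $\spn\{P_1,\dots,P_e\}$. Consider pairs $(\Sigma,E)$, directed by inclusion, where $\Sigma\subseteq\bD_Q$ is a finite set meeting $\fV$ and $E$ is a finite rank orthogonal projection on $\cH$. Apply Lemma \ref{lem:two} to $f_E=\sum_j EP_jE\otimes F_j$, with $X$ the direct sum of the points of $\Sigma\cap\fV$ and $W$ the direct sum of the points of $\Sigma$. We obtain a polynomial $p_{\Sigma,E}$ with coefficients in $EB(\cH)E$ that is contractive on $\Sigma$ and equals $f_E$ on $\Sigma\cap\fV$.

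At each point of $\bD_Q$ this net is eventually contractive. So a universal subnet converges at every point in the weak operator topology. The limit $h$ is contractive, respects direct sums and similarities, and equals $P\circ F$ on $\fV$. The extension $\widetilde F$ is defined by $P(\widetilde F(W))=(\Pi\otimes\id)(h(W))$.
\end{proof}

\subsection{The maximum principle}

\begin{theorem}\label{thm:max}
Let $F\colon\fV\to\ol{\bD_P}$ be a nc map with $\|F(X)\|_P=1$ for some $X\in\fV$. Then $\ell\circ F=1$ on $\fV$ for some contractive linear form $\ell$ on $\bD_P$. In particular, $F$ takes no value in $\bD_P$.
\end{theorem}

\begin{proof}
Let $X$ have size $n$. Choose a functional $\Lambda$ of norm one on $(M_n^e,\|\cdot\|_P)$ with $\Lambda(F(X))=1$. Then $\ell(y)=\Lambda(y_1I_n,\dots,y_eI_n)$ defines a contractive linear form.

Given $Y\in\fV(m)$, put $A=F(X\oplus Y)$ and consider the holomorphic function
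\[
u(S)=\Lambda\big(\text{upper left $n\times n$ corner of }S^{-1}AS\big),\qquad S\in GL_{n+m}(\bC).
\]
For $S$ near $I$, the point $S^{-1}(X\oplus Y)S$ lies in $\fV$ and its image is $S^{-1}AS$. So $|u(S)|\le1=u(I)$ for such $S$. As $GL_{n+m}(\bC)$ is connected, the classical maximum principle gives $u\equiv1$.

The average of $U^*A_jU$ over the unitary group is $\tau(A_j)I$, where $\tau$ is the normalized trace. Averaging $u$ therefore gives
\[
1=\ell(\tau(A_1),\dots,\tau(A_e))=\tau(\ell(A)).
\]
By \eqref{eq:ell}, $\ell(A)$ is a contraction, and a contraction of normalized trace $1$ is the identity. Since $\ell(A)=\ell(F(X))\oplus\ell(F(Y))$, we get $\ell(F(Y))=I$. By \eqref{eq:ell} again, $\|F(Y)\|_P=1$.
\end{proof}

\section{Classification of the function algebras}\label{sec:class}

\subsection{Representations and coordinates}

For a unital homomorphism $\Phi$ defined on $H^\infty(\fV)$ or $A(\fV)$, write $\Phi(Z)=(\Phi(Z_1),\dots,\Phi(Z_d))$. If $\Phi$ is a completely contractive map into $M_n$, then
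\begin{equation}\label{eq:closed}
\|\Phi(Z)\|_Q\le1,
\end{equation}
as one sees by applying $\Phi$ to the contractions $\sum_jEQ_jE\otimes Z_j$, for finite rank projections $E$.

\begin{lemma}\label{lem:rep}
Let $\Phi\colon H^\infty(\fV)\to M_n$ be a unital homomorphism that is weak-* continuous on bounded sets. If $Y=\Phi(Z)$ lies in $\bD_Q$, then $Y\in\fV$ and $\Phi(f)=f(Y)$ for all $f$.
\end{lemma}

\begin{proof}
For $g\in H^\infty(\bD_Q)$ we have $\Phi(g|_\fV)=\lim_N\sigma_N(g)(Y)=g(Y)$. Taking $g\in I(\fV)$ gives $Y\in\fV$. By Theorem \ref{thm:ext}, every $f$ has the form $g|_\fV$.
\end{proof}

From now on, $\fV_1\subseteq\bD_{Q_1}$ and $\fV_2\subseteq\bD_{Q_2}$ are varieties in two nc operator balls.

\begin{lemma}\label{lem:interior}
Let $\varphi$ be an injective, unital, completely contractive homomorphism from $H^\infty(\fV_1)$ or $A(\fV_1)$ into $H^\infty(\fV_2)$. Then the nc map $F=\varphi(Z)$ sends $\fV_2$ into $\bD_{Q_1}$.
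\end{lemma}

\begin{proof}
By \eqref{eq:closed}, $F(\fV_2)\subseteq\ol{\bD_{Q_1}}$. If $F$ touched the boundary, Theorem \ref{thm:max} would give a contractive linear form with $\varphi(\ell)=\ell\circ F=1=\varphi(1)$. Then $\ell=1$ on $\fV_1$, whereas $\|\ell(Y)\|\le\|Y\|_{Q_1}<1$ there.
\end{proof}

\subsection{Classification for general varieties}

Following \cite{SS2}, let $\ol{\fV}^p$ be the nc set of all tuples $\Phi(Z)$, where $\Phi$ is a unital, weak-* continuous, completely contractive, finite dimensional representation of $H^\infty(\fV)$. By \eqref{eq:closed} and Lemma \ref{lem:rep}, it lies in $\ol{\bD_Q}$ and meets $\bD_Q$ exactly in $\fV$. We need this set only because it appears in the statement of \cite[Theorem 4.10]{SS2}.

\begin{theorem}\label{thm:general}
For arbitrary varieties $\fV_1,\fV_2$, if one of the following exists, then all of them do:
\begin{enumerate}
\item a weak-* continuous completely isometric isomorphism $\varphi\colon H^\infty(\fV_1)\to H^\infty(\fV_2)$;
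\item a nc biholomorphism $\ol{\fV_2}^p\to\ol{\fV_1}^p$;
\item a nc biholomorphism $F\colon\fV_2\to\fV_1$.
\end{enumerate}
The isomorphisms in (1) are precisely the maps $f\mapsto f\circ F$ with $F$ as in (3).
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1)$. Composition with $F$ is a completely isometric isomorphism. Its adjoint takes evaluations to evaluations, hence $\cX(\fV_2)$ into $\cX(\fV_1)$. So it is weak-* continuous.

$(1)\Rightarrow(3)$. Put $F=\varphi(Z)$ and let $X\in\fV_2$. Lemma \ref{lem:interior} gives $F(X)\in\bD_{Q_1}$. Lemma \ref{lem:rep}, applied to $f\mapsto\varphi(f)(X)$, then gives $F(X)\in\fV_1$ and $\varphi(f)(X)=f(F(X))$.

The map $\varphi$ is a continuous bijection between the closed unit balls, which are compact Hausdorff. So $\varphi^{-1}$ is weak-* continuous on bounded sets. By the same argument, $\varphi^{-1}$ is composition with $G=\varphi^{-1}(Z)\colon\fV_1\to\fV_2$. Finally, $G\circ F=\varphi(G)=Z$ and $F\circ G=\varphi^{-1}(F)=Z$.

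$(1)\Rightarrow(2)$. By Theorem \ref{thm:ext}, each $f\in H^\infty(\fV_i)$ is the weak-* limit of polynomials $p_N$, the Ces\`aro means of an extension. So each $X\in\ol{\fV_i}^p$ comes from a unique representation $\Phi_X$, and $X\mapsto\Phi_X(f)=\lim p_N(X)$ is a nc function. We have seen that $\varphi$ and $\varphi^{-1}$ are composition maps, so both are weak-* continuous. Thus $X\mapsto\Phi_X(\varphi(Z))$ and $Y\mapsto\Phi_Y(\varphi^{-1}(Z))$ are mutually inverse nc maps between $\ol{\fV_2}^p$ and $\ol{\fV_1}^p$.

$(2)\Rightarrow(3)$. Suppose that the biholomorphism sends a point of $\fV_2$ to a point $Y\notin\fV_1$. Then $\|Y\|_{Q_1}=1$, and Theorem \ref{thm:max} gives a contractive linear form with $\ell(Y)=I$. So $\Phi_Y(\ell^k)=I$ for all $k$. This is impossible, since $\ell^k\to0$ boundedly and pointwise on $\fV_1$. Hence the map sends $\fV_2$ into $\fV_1$, and likewise its inverse sends $\fV_1$ into $\fV_2$.
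\end{proof}

\subsection{Classification for homogeneous varieties}\label{subsec:homog}

By the scalar case of Theorem \ref{thm:ext}, we can extend each coordinate of a nc map between varieties to the ambient ball without changing its norm. This needs no injectivity, and we keep the same letter for the extension.

\begin{lemma}\label{lem:center}
If two homogeneous varieties $\fV_1,\fV_2$ are nc biholomorphic, then some nc biholomorphism $F\colon\fV_2\to\fV_1$ satisfies $F(0)=0$.
\end{lemma}

\begin{proof}
Let $\rho<1$ be the infimum of $\|F(0)\|_{Q_1}$ over all nc biholomorphisms $F\colon\fV_2\to\fV_1$, where $0$ is the origin of the first level.

We first show that $\rho$ is attained. Take a minimizing sequence $F^{(k)}$, with inverses $G^{(k)}$. By Montel's theorem and a diagonal argument, we may assume that their extensions converge locally uniformly on every level to nc maps $F$ and $G$. These send $\fV_2$ and $\fV_1$ into the closures of $\fV_1$ and $\fV_2$, respectively. The point $a=F(0)$ has norm $\rho<1$, so $a\in\fV_1$ and
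\[
G(a)=\lim_k G^{(k)}(F^{(k)}(0))=0.
\]
Thus $F|_{\fV_2}$ and $G|_{\fV_1}$ each take a value in the open ball. By Theorem \ref{thm:max} all their values lie in the open balls, so $F(\fV_2)\subseteq\fV_1$ and $G(\fV_1)\subseteq\fV_2$. Locally uniform convergence now shows that they are mutually inverse.

For real $t$, homogeneity makes
\[
F_t(X)=F\big(i\,G(e^{it}F(X))\big)
\]
another nc biholomorphism $\fV_2\to\fV_1$. The smooth curve $\gamma(t)=G(e^{it}a)$ satisfies $\gamma(0)=0$ and $F(\gamma(t))=e^{it}a$, so $F'(0)\gamma'(0)=ia$. Since $F'(0)$ is complex linear,
\[
F_t(0)=F(i\gamma(t))=a+it\,F'(0)\gamma'(0)+O(t^2)=(1-t)a+O(t^2).
\]
Therefore $\rho\le(1-t)\rho+O(t^2)$ as $t\downarrow0$, which forces $\rho=0$.
\end{proof}

\begin{theorem}\label{thm:homog}
Let $\fV_1,\fV_2$ be matrix-spanning homogeneous varieties. If one of the following exists, then all of them do:
\begin{enumerate}
\item a weak-* continuous completely isometric isomorphism $H^\infty(\fV_1)\to H^\infty(\fV_2)$;
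\item a nc biholomorphism $\fV_2\to\fV_1$;
\item a nc biholomorphism $\bD_{Q_2}\to\bD_{Q_1}$ carrying $\fV_2$ onto $\fV_1$;
\item a linear isomorphism $\bD_{Q_2}\to\bD_{Q_1}$ carrying $\fV_2$ onto $\fV_1$;
\item a completely isometric isomorphism $A(\fV_1)\to A(\fV_2)$.
\end{enumerate}
If the balls are injective, then every map as in (2) extends to a map as in (3), and so every isomorphism as in (1) is composition with a map as in (3).
\end{theorem}

\begin{proof}
Theorem \ref{thm:general} gives $(1)\Leftrightarrow(2)$, and $(4)\Rightarrow(3)\Rightarrow(2)$ is trivial. Composition with a linear map preserves polynomials, so $(4)\Rightarrow(5)$.

$(5)\Rightarrow(2)$. Let $\psi$ be the isomorphism. By Lemma \ref{lem:interior}, $F=\psi(Z)$ maps $\fV_2$ into $\bD_{Q_1}$. If $g\in I(\fV_1)$, then $g_k\circ F=\psi(g_k|_{\fV_1})=0$ for all $k$ by \eqref{eq:homog}, so $g\circ F=0$. Hence $F(\fV_2)\subseteq\fV_1$, and $\psi(f)=f\circ F$ by density of the polynomials. Likewise $\psi^{-1}$ is composition with $G=\psi^{-1}(Z)\colon\fV_1\to\fV_2$. As before, $G\circ F=\psi(G)=Z$ and $F\circ G=\psi^{-1}(F)=Z$.

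$(2)\Rightarrow(4)$. For a tuple $X$, let $\wh X=\left[\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right]$. Then $\|\wh X\|_{Q_i}=\|X\|_{Q_i}$, and all monomials of degree at least two vanish at $\wh X$. So \eqref{eq:span} gives
\[
X\in\bD_{Q_i}\iff\wh X\in\fV_i .
\]
By Lemma \ref{lem:center} there is a nc biholomorphism $F\colon\fV_2\to\fV_1$ with $F(0)=0$. Let $G$ be its inverse, and let $L$ and $K$ be the degree one terms of the extensions of $F$ and $G$. For $X\in\bD_{Q_2}$ we have
\[
\wh{LX}=F(\wh X)\in\fV_1,\qquad \wh{KLX}=G(\wh{LX})=\wh X .
\]
Thus $L(\bD_{Q_2})\subseteq\bD_{Q_1}$ and $KL=\id$. By symmetry, $L$ maps $\bD_{Q_2}$ onto $\bD_{Q_1}$ with inverse $K$.

If $X\in\fV_2$ and $g\in I(\fV_1)$, then $F(tX)/t\to LX$ as $t\to0$, so by \eqref{eq:homog}
\[
g_k(LX)=\lim_{t\to0}t^{-k}g_k(F(tX))=0\quad\text{for all }k.
\]
Hence $L(\fV_2)\subseteq\fV_1$, and by symmetry $K(\fV_1)\subseteq\fV_2$. This proves (4).

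Finally, suppose that the balls are injective. Let $F\colon\fV_2\to\fV_1$ be any nc biholomorphism, with inverse $G$. Theorem \ref{thm:ext} extends them to nc maps $\widetilde F\colon\bD_{Q_2}\to\ol{\bD_{Q_1}}$ and $\widetilde G\colon\bD_{Q_1}\to\ol{\bD_{Q_2}}$. By Theorem \ref{thm:max}, these take values in the open balls. The coordinates of $\widetilde G\circ\widetilde F-Z$ lie in $I(\fV_2)$, so by \eqref{eq:span} they have no constant or linear terms.

Cartan's uniqueness theorem \cite[Theorem 2.1.1]{Rud} says that a holomorphic self-map of a bounded domain in $\bC^N$ that fixes a point, and whose derivative there is the identity, is the identity map. Applied on each level, it gives $\widetilde G\circ\widetilde F=\id$. In the same way $\widetilde F\circ\widetilde G=\id$. The statement about isomorphisms follows from Theorem \ref{thm:general}.
\end{proof}

Although the five conditions are equivalent for all balls, a given biholomorphism need not extend when the balls are not injective.

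\begin{example}\label{ex:sym}
Let $Q(Z)=\left[\begin{smallmatrix}Z_1&Z_2\\Z_2&Z_3\end{smallmatrix}\right]$, and let $\fV$ be the variety of commuting triples in $\bD_Q$. It is homogeneous, and it is matrix-spanning because it contains $\bD_Q(1)$. Let $m(z)=(2z+1)/(z+2)$, an automorphism of the unit disc. For $X\in\fV$, the strict contractions $m(Q(X))$ and $m^{-1}(Q(X))$ are symmetric $2\times2$ matrices over the commutative unital algebra generated by $X$. So $Q\circ F=m\circ Q$ defines a nc automorphism $F$ of $\fV$.

Suppose that $F$ extends to a nc self-map $\widetilde F$ of $\bD_Q$. By \eqref{eq:span}, the contractive function $h=m^{-1}\circ Q\circ\widetilde F$ has the same constant and linear terms as $Q$. Take anticommuting selfadjoint unitaries $A,U\in M_2$, and put $X=(A,AU,-A)/\sqrt2$. Then $Q(X)$ is unitary. By the Schwarz lemma, $h(\lambda X)/\lambda$ is contractive on the disc. Its value at $0$ is the unitary $Q(X)$, so it is constant. Thus
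\[
Q(\widetilde F(\lambda X))=m(\lambda Q(X)),\qquad|\lambda|<1.
\]
Comparing coefficients of $\lambda^2$ shows that the two off-diagonal blocks of $Q(X)^2$ are equal. But these blocks are $U$ and $-U$, a contradiction.
\end{example}

\end{document}
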